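\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Uu}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Sp}{\mathrm{Sp}}
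\newcommand{\Spgl}{\underline{\mathrm{Sp}}^{\mathrm{gl}}}
\newcommand{\FunL}{\underline{\mathrm{Fun}}^{\mathrm L}_{\Glo}}
\newcommand{\sint}{{\textstyle\int}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Geometric fixed points and global spectra]{Geometric fixed points\\ and the universal property of global spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cnossen, Lenz, and Linskens that $G$-global spectra, for varying finite groups $G$, form the free presentable equivariantly stable global $\infty$-category. We present the free object as a localization of spectral presheaves and show that the maps it inverts are exactly those inverted by certain geometric fixed point functors. The comparison with symmetric spectra then reduces to computing the fixed points of the orbit space of a free action.
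\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spectra form the free presentable stable $\infty$-category on one object. The global spectra of Schwede \cite{Sch} and Hausmann \cite{HauGl}, taken with respect to finite groups, admit a similar description once they are considered together with Lenz's \emph{$G$-global spectra} \cite{Len} for all finite $G$ and with the restrictions along all group homomorphisms. These data form a \emph{global $\infty$-category} $\Spgl$. A global $\infty$-category is \emph{equivariantly stable} if it is stable at every group and a certain norm map identifies induction from a subgroup with coinduction. The purpose of this article is to give a simple proof of the main result of Cnossen, Lenz, and Linskens \cite[Theorems~C and~7.3.2]{CLL}:

\begin{introthm}[Universal property of global spectra]\label{thm:A}
The global $\infty$-category $\Spgl$ is presentable and equivariantly stable. If $\Dd$ is any cocomplete (for instance, presentable) equivariantly stable global $\infty$-category, then the global functor
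\[
\FunL(\Spgl,\Dd)\longrightarrow\Dd
\]
that evaluates at the sphere spectrum is an equivalence.
\end{introthm}

The original proof has three stages. It first identifies $G$-global spaces with presheaves, coherently in $G$. It then develops a theory of parametrized commutative monoids and matches these with special $G$-global $\Gamma$-spaces through explicit $2$-categorical comparisons. Finally, it passes to spectra by means of a t-structure and the $G$-global delooping theorem of \cite{Len}. We need none of these stages. In particular, we neither use nor reprove the universal properties of global spaces and global $\Gamma$-spaces.

\subsection{Segal objects and geometric fixed points}
A $G$-global spectrum $X$ has a fixed point spectrum $(S_+\wedge\phi^*X)^H$ for every homomorphism $\phi\colon H\to G$ and every finite $H$-set $S$. Let $\Pp(G)$ be the $\infty$-category of all spectrum-valued diagrams of this shape. Let $\Uu(G)\subset\Pp(G)$ consist of the \emph{Segal objects}, which are the diagrams that are additive in $S$ and satisfy the Wirthm\"uller isomorphism. We prove Theorem~\ref{thm:A} in two halves.

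\begin{introthm}[See \S\ref{subsec:B}]\label{thm:B}
The global $\infty$-category $\Uu$ is presentable and equivariantly stable. There is an object $\mathbf 1\in\Uu(1)$ such that evaluation at $\mathbf 1$ is an equivalence $\FunL(\Uu,\Dd)\to\Dd$ for every cocomplete equivariantly stable $\Dd$.
\end{introthm}

\begin{introthm}[See \S\ref{subsec:C}]\label{thm:C}
Taking fixed points defines an equivalence $\Spgl\to\Uu$ that sends the sphere spectrum to $\mathbf 1$.
\end{introthm}

It is easy to describe functors out of $\Uu$, since it is given by generators and relations. The difficulty is to compute in it, as we have no formula for the localization $\Pp\to\Uu$. We avoid the need for one by defining geometric fixed points on \emph{all} of $\Pp$, where the Yoneda lemma computes them. They invert the relations by linear algebra, and they detect equivalences of Segal objects by induction on the order of the group. Hence a map becomes an equivalence in $\Uu$ precisely if it is one on all geometric fixed points (Proposition~\ref{prop:key}). This criterion gives base change and the norm equivalences in $\Uu$, and it reduces Theorem~\ref{thm:C} to a single point-set computation (Proposition~\ref{prop:orbits}).

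From homotopy theory we use only the $G$-global model structures with their basic Quillen adjunctions, and classical facts about genuine spectra for one finite group. These are listed in \S\ref{subsec:reminder}.

\subsection{Relation to other work}
Segal conditions go back to Segal \cite{Seg} and, equivariantly, to Shimakawa \cite{Shi}. Our $\Uu$ is an unpointed, spectrum-valued variant of the parametrized commutative monoids of Nardin \cite{Nar} and of \cite{CLL}, and the way the norm enters in Lemma~\ref{lem:norm} follows those papers. Lemmas~\ref{lem:presheaves} and~\ref{lem:free} are variants of the free cocompletion theorems of Martini and Wolf \cite[\S7.1]{MW}; we include proofs.

Clausen, Mathew, Naumann, and Noel \cite[Appendix~A]{CMNN} use geometric fixed points to compare $G$-spectra with spectral Mackey functors for a fixed group, and that argument is the closest precedent for ours. Lenz \cite{LenMack} notes that it does not immediately adapt to the global setting, and he obtains a Mackey functor description of global spectra through $\Gamma$-spaces instead. The step we add is to apply geometric fixed points before imposing the relations.

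The descriptions of $\Spgl$ by spans \cite{CLLSpan} and by partially lax limits \cite{Lin} are deduced from Theorem~\ref{thm:A}. Brink and Lenz \cite{BL} prove a universal property for all compact Lie groups, phrased in terms of inverting representation spheres. Their proof goes through the unstable theorem and a second model of $G$-global spectra. Our argument is limited to finite groups.

\section{Global \texorpdfstring{$\infty$}{infinity}-categories}
In this section we spell out the notions appearing in Theorem~\ref{thm:A}. All groups are finite. We write $\Map$ for mapping spaces and $\map$ for mapping spectra.

\subsection{Colimits}
Let $\Glo$ be the $(2,1)$-category of the groupoids $BG$. A \emph{global $\infty$-category} is a functor $\Dd\colon\Glo^\op\to\mathrm{Cat}_\infty$, and a \emph{global functor} is a natural transformation. We write $\Dd(G)$ for the values and $\alpha^*$ for the restrictions, and we extend $\Dd$ to finite groupoids by sending disjoint unions to products.

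\begin{definition}
We call $\Dd$ \emph{cocomplete} if
\begin{enumerate}[(1)]
\item every $\Dd(G)$ has small colimits and every $\alpha^*$ preserves them;
\item every $\psi^*$ has a left adjoint $\psi_!$, and these satisfy \emph{base change}: for a pullback square $\psi\alpha'\simeq\alpha\psi'$ of finite groupoids, the mate $\psi'_!\alpha'^*\to\alpha^*\psi_!$ is an equivalence.
\end{enumerate}
It is \emph{presentable} if in addition every $\Dd(G)$ is presentable. A global functor $F$ is \emph{cocontinuous} if it preserves colimits at every group and the mates $\psi_!F\to F\psi_!$ are equivalences.
\end{definition}

In \cite{MW,CLL} the adjoints $\psi_!$ are required for all maps of presheaves on $\Glo$. This is equivalent, since every presheaf is a colimit of representables and $\psi_!$ is given by the corresponding colimit. If $\Dd$ is presentable, then the right adjoints $\psi_*$ exist, and they satisfy base change by passage to adjoints.

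The same definitions apply to $T$-$\infty$-categories, that is, functors on $T^\op$, for a slice $T=\Glo_{/G_0}$. The value of $\FunL(\Cc,\Dd)$ at $G_0$ is the $\infty$-category of cocontinuous $T$-functors between the restrictions of $\Cc$ and $\Dd$ to $T$.

\begin{construction}\label{cons:cocone}
For $\phi\colon H\to G$ and $\psi\colon K\to G$, let $\Lift(\phi,\psi)$ be the groupoid of lifts of $\phi$ along $\psi$ in $\Glo$. Explicitly, it is the action groupoid of $K$ on the set of pairs
\[
(\sigma\colon H\to K,\ g\in G)\quad\text{with}\quad\phi(h)g=g\,\psi(\sigma(h))\text{ for all }h\in H,
\]
where $k\cdot(\sigma,g)=(k\sigma k^{-1},g\psi(k)^{-1})$. We usually omit $g$ from the notation. If $\psi$ is a subgroup inclusion, then $(\sigma,g)\mapsto gK$ identifies $\Lift(\phi,\psi)$ with the set $(G/K)^\phi$ of $\phi(H)$-fixed points.

A map $\eta\colon X\to\psi^*Y$ in a global $\infty$-category gives rise to a cocone
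\[
c_\phi(\eta)=\big(\sigma^*X\xrightarrow{\ \sigma^*\eta\ }\sigma^*\psi^*Y\simeq\phi^*Y\big)_{\sigma\in\Lift(\phi,\psi)}.
\]
This is natural in $\eta$ and is preserved by global functors.
\end{construction}

\subsection{Equivariant stability}
Suppose that every $\Dd(G)$ is stable, that the restrictions are exact, and that for faithful functors $p\colon A\to B$ of finite groupoids both $p_!$ and $p_*$ exist and satisfy base change. The \emph{matrix} of a map $n\colon p_!X\to p_*X$ is the composite
\[
\pr_2^*X\to\pr_2^*p^*p_!X\xrightarrow{\ n\ }\pr_2^*p^*p_*X\simeq\pr_1^*p^*p_*X\to\pr_1^*X
\]
in $\Dd(A\times_BA)$. By adjunction and base change, passing to matrices is an equivalence $\Map(p_!X,p_*X)\simeq\Map(\pr_2^*X,\pr_1^*X)$. As $p$ is faithful, the diagonal $A\to A\times_BA$ is the inclusion of a union of components.

\begin{definition}
The \emph{norm} $\Nm_p\colon p_!X\to p_*X$ is the map whose matrix is the identity on the diagonal and zero on all other components. We call $\Dd$ \emph{equivariantly stable} if it satisfies the above hypotheses and all norms are equivalences.
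\end{definition}

This is the norm of Hopkins and Lurie \cite[\S4.1]{HL} used in \cite[\S4.3]{CLL}. Its matrix shows that it commutes with base change, and that it is the direct sum of the norms of the components of $A$.

\subsection{Spectral presheaves}\label{subsec:presheaves}
Let $\mathcal K$ be a small $\infty$-category. Recall that the functor $k\mapsto\Sigma^\infty_+\Map(-,k)$ exhibits $\Fun(\mathcal K^\op,\Sp)$ as the free cocomplete stable $\infty$-category on $\mathcal K$: colimit-preserving functors from it to any cocomplete stable $\infty$-category are the same as functors from $\mathcal K$. This combines the universal properties of presheaves \cite[5.1.5.6]{HTT} and of $\Sp=\mathrm{Ind}(\Sp^{\mathrm{fin}})$. The functor $\mathcal K\to\Fun(\mathcal K^\op,\Sp)$ is natural in $\mathcal K$ when the target is made functorial through the left adjoints of the restrictions \cite[Theorem~8.1]{HHLN}.

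\section{Segal objects}
In this section we define $\Uu$ as a localization of $\Pp$ and determine the maps that it inverts. We deduce that $\Uu$ is presentable and equivariantly stable.

\subsection{Generators and relations}
Let $\F$ be the global category whose value $\F(H)$ is the category of finite $H$-sets, and let $\Bb\to\Glo$ be the cartesian fibration classified by $H\mapsto\F(H)^\op$. Thus a morphism $(K,S')\to(H,S)$ in $\Bb$ consists of a homomorphism $\alpha\colon K\to H$ and a $K$-map $\alpha^*S\to S'$.

\begin{construction}
Put $\Bb_G=\Bb\times_{\Glo}\Glo_{/G}$ and $\Pp(G)=\Fun(\Bb_G^\op,\Sp)$. Precomposition makes $\Pp$ a global $\infty$-category. An object $X\in\Pp(G)$ has a value $X(\phi,S)$ for every $\phi\colon H\to G$ and $S\in\F(H)$, and $(\alpha^*X)(\phi,S)=X(\alpha\phi,S)$.

For $\psi\colon K\to G$, the functor $\Bb_K\to\Bb_G$ is a right fibration with fibers $\Lift(\phi,\psi)$. Left Kan extension along its opposite is therefore given by
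\begin{equation}\label{eq:lan}
(\psi_!X)(\phi,S)\simeq\colim_{\sigma\in\Lift(\phi,\psi)}X(\sigma,S).
\end{equation}
Groupoids of lifts are unchanged by pulling back $\psi$, so base change holds and $\Pp$ is presentable.

For $S\in\F(H)$ let $y(S)\in\Pp(H)$ be represented by $(\id_H,S)$. Then $\psi_!y(S)$ is represented by $(\psi,S)$, and
\begin{equation}\label{eq:y}
y(S)(\phi,S')=\Sigma^\infty_+\Hom(\phi^*S,S'),\qquad\text{so that}\qquad\alpha^*y(S)\simeq y(\alpha^*S).
\end{equation}
\end{construction}

For a subgroup inclusion $i\colon K\to H$ we write $i^*(H/K)=*\sqcup(H/K)^\circ$, where $*$ is the coset $K$.

\begin{definition}
We call $X\in\Pp(G)$ a \emph{Segal object} if the following hold for every $\phi\colon H\to G$:
\begin{enumerate}[(S1)]
\item The functor $X(\phi,-)\colon\F(H)\to\Sp$ preserves finite coproducts.
\item For every subgroup inclusion $i\colon K\to H$, the composite
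\[
X(\phi,H/K)\to X(\phi i,i^*(H/K))\simeq X(\phi i,*)\oplus X(\phi i,(H/K)^\circ)\to X(\phi i,*)
\]
is an equivalence.
\end{enumerate}
The Segal objects form a full global subcategory $\Uu\subset\Pp$.
\end{definition}

Each $\Uu(G)$ is closed under limits and colimits, and a Segal object vanishes as soon as all $X(\phi,*)$ do. Consider the following maps in $\Pp(H)$, which are induced by inclusions of finite sets and by the counit of $i_!\dashv i^*$:
\begin{gather}
y(\emptyset)\to0,\qquad y(S\sqcup S')\to y(S)\oplus y(S'),\tag{W1}\\
i_!i^*y(H/K)\to y(H/K)\oplus i_!y((H/K)^\circ).\tag{W2}
\end{gather}
Let $W_G$ consist of their images under $\psi_!$ for all $\psi\colon H\to G$. By the Yoneda lemma, $X$ is a Segal object if and only if $\map(-,X)$ inverts $W_G$. Hence $\Uu(G)$ is presentable and its inclusion has a left adjoint $L$. The maps inverted by $L$, which we call \emph{local equivalences}, form the strongly saturated class generated by the shifts of $W_G$ \cite[5.5.4.15]{HTT}. We set $\mathbf 1=Ly(*)\in\Uu(1)$.

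\subsection{Geometric fixed points}
For a finite set $N$ put $\D(N)=\prod_N\Sph$, which is contravariant in $N$. For $S\in\F(H)$ put $h_S=\Sigma^\infty_+\Hom_H(S,-)$.

\begin{construction}
By \S\ref{subsec:presheaves} there is a unique colimit-preserving functor
\[
\Lambda_H\colon\Fun(\F(H),\Sp)\to\Sp\qquad\text{with}\qquad\Lambda_H(h_S)=\D(S^H)
\]
naturally in $S$. For $\phi\colon H\to G$ and $X\in\Pp(G)$ we define $\Phi^\phi X=\Lambda_H(X(\phi,-))$. We write $\Phi^H$ for $\Phi^{\id_H}$, so that $\Phi^\phi=\Phi^H\phi^*$.
\end{construction}

The functors $\Phi^\phi$ preserve colimits, so \eqref{eq:y} and \eqref{eq:lan} give
\begin{equation}\label{eq:phi}
\Phi^\phi y(S)\simeq\D(S^\phi),\qquad\Phi^\phi\psi_!X\simeq\colim_{\sigma\in\Lift(\phi,\psi)}\Phi^\sigma X.
\end{equation}
More precisely, $\Phi^H$ sends $c_\phi(X\to\psi^*\psi_!X)$ to a colimit cocone.

\begin{lemma}\label{lem:cofiber}
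Let $\mathcal O_{<H}$ be the category of transitive $H$-sets with more than one element. For $M\colon\F(H)\to\Sp$ preserving finite coproducts, there is a natural cofiber sequence
\[
\colim_{O\in\mathcal O_{<H}}M(O)\to M(*)\to\Lambda_HM.
\]
\end{lemma}
\begin{proof}
The right adjoint of $\Lambda_H$ sends $Z$ to $N_Z\colon S\mapsto\map(\D(S^H),Z)$. The functor $M$ is left Kan extended from transitive $H$-sets, because the category of transitive $H$-sets over $S$ is a disjoint union of categories with terminal objects, namely the orbits of $S$. So maps $M\to N_Z$ can be computed on transitive $H$-sets. These form the cone $\mathcal O_{<H}^{\triangleright}$, and $N_Z$ is zero on $\mathcal O_{<H}$ and is $Z$ at the cone point. A map $M\to N_Z$ is therefore a map $M(*)\to Z$ together with a nullhomotopy of its restriction to $\colim M(O)$.
\end{proof}

\begin{proposition}\label{prop:key}
A map in $\Pp(G)$ is a local equivalence if and only if it is inverted by $\Phi^\phi$ for all $\phi\colon H\to G$.
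\end{proposition}
\begin{proof}
We first show that the $\Phi^\phi$ invert local equivalences. As they preserve colimits, it suffices to treat $W_G$. By the second formula in \eqref{eq:phi}, it even suffices to treat the maps (W1) and (W2) in $\Pp(H)$, for arbitrary $\phi\colon J\to H$. For (W1) the claim is clear from the first formula.

For (W2), put $N=(H/K)^\phi\simeq\Lift(\phi,i)$. The lift $\sigma$ corresponding to $s\in N$ comes with an isomorphism $\sigma^*i^*(H/K)\cong\phi^*(H/K)$ taking the coset $K$ to $s$. By \eqref{eq:phi}, the image of (W2) under $\Phi^\phi$ is thus the map
\[
\bigoplus_{s\in N}\D(N)\longrightarrow\D(N)\oplus\bigoplus_{s\in N}\D(N\setminus\{s\})
\]
whose first component is the sum and whose second component is given by the projections. The fiber of the second component is $\bigoplus_s\D(\{s\})$, which the first component maps to $\D(N)$ by an equivalence. So the map is an equivalence.

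Conversely, let $v$ be inverted by all $\Phi^\phi$. By the above, so is $Lv$. Its cofiber $X$ is then a Segal object with $\Phi^\phi X=0$ for all $\phi$. We show that $X(\phi,*)=0$ for $\phi\colon H\to G$ by induction on $|H|$. For a proper subgroup $K$ we have $X(\phi,H/K)\simeq X(\phi|_K,*)=0$ by (S2) and induction. Lemma~\ref{lem:cofiber} now gives $X(\phi,*)\simeq\Phi^\phi X=0$. Hence $X=0$, and $Lv$ is an equivalence.
\end{proof}

\subsection{Presentability and stability}

\begin{corollary}\label{cor:presentable}
The global $\infty$-category $\Uu$ is presentable, and the functors $L$ form a cocontinuous global functor $\Pp\to\Uu$ left adjoint to the inclusion.
\end{corollary}
\begin{proof}
Since $\Phi^\phi\alpha^*=\Phi^{\alpha\phi}$, Proposition~\ref{prop:key} shows that restrictions preserve local equivalences. They also preserve Segal objects, so the mate $L\alpha^*\to\alpha^*L$ is an equivalence. This is the condition for the functors $L$ to form a global left adjoint \cite[Proposition~3.2.9]{MW}. The restrictions of $\Uu$ preserve colimits and have left adjoints $L\psi_!$. Base change follows by applying $L$ to base change in $\Pp$. Finally, $L$ commutes with the left adjoints because the inclusion commutes with restriction.
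\end{proof}

\begin{corollary}\label{cor:stable}
The global $\infty$-category $\Uu$ is equivariantly stable.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:key} it suffices to show that each $\Phi^H\phi^*$ inverts the norms. Norms commute with base change and split over components, so we only have to show that $\Phi^H$ inverts $\Nm_i$ for a subgroup inclusion $i\colon K\to H$. This is trivial for $K=H$. For $K\neq H$ we show that $\Phi^H$ annihilates both source and target.

For $X\in\Uu(K)$ the source is $Li_!X$. We have $\Phi^HLi_!X\simeq\Phi^Hi_!X=0$ by \eqref{eq:phi}, since $\id_H$ has no lift along $i$. For the target, adjunction and $i^*Ly(S)\simeq Ly(i^*S)$ give $(i_*X)(\id_H,S)\simeq X(\id_K,i^*S)$ naturally in $S$. It remains to see that $\Lambda_H(M\circ i^*)=0$ for every $M\colon\F(K)\to\Sp$. This expression preserves colimits in $M$, so we may take $M=h_S$. Then $M\circ i^*=h_{H\times_KS}$, and $H\times_KS$ has no $H$-fixed points.
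\end{proof}

\section{The universal property of Segal objects}
In this section we prove Theorem~\ref{thm:B}. We fix a group $G_0$, put $T=\Glo_{/G_0}$, and regard all global $\infty$-categories as $T$-$\infty$-categories, omitting the maps to $G_0$ from the notation. Let $\Dd$ be cocomplete and equivariantly stable. We write $\Map_T$ for the space of $T$-functors, $\Map_T^{\mathrm L}$ for the subspace of cocontinuous ones, and $\sint\Dd\to T$ for the cartesian unstraightening.

\subsection{Functors out of presheaves}

\begin{lemma}\label{lem:presheaves}
The objects $y(S)$ form a $T$-functor $y\colon\F^\op\to\Pp$, and restriction along $y$ is an equivalence $\Map^{\mathrm L}_T(\Pp,\Dd)\simeq\Map_T(\F^\op,\Dd)$.
\end{lemma}
\begin{proof}
The fibrations $\sint\Pp$ and $\sint\Dd$ are also cocartesian, with transport given by the functors $\psi_!$. Consider the space of functors $F\colon\sint\Pp\to\sint\Dd$ over $T$ that preserve cocartesian edges and fiberwise colimits. By straightening and \S\ref{subsec:presheaves}, this is the space of transformations $\Bb_G\to\Dd(G)$ that are covariantly natural in $G\in T$.

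The functor $G\mapsto\Bb_G=\Bb_{G_0}\times_TT_{/G}$ classifies the free cocartesian fibration on $\Bb_{G_0}\to T$ \cite[Theorem~4.5]{GHN}. So such transformations are the same as arbitrary functors $f\colon\Bb_{G_0}\to\sint\Dd$ over $T$. Here $f=Fy$, where $y\colon\Bb_{G_0}\to\sint\Pp$ corresponds to the identity of $\Pp$ and sends $(H,S)$ to $y(S)$. By \eqref{eq:y} the functor $y$ preserves cartesian edges, so it is a $T$-functor $\F^\op\to\Pp$.

It remains to show that $F$ preserves cartesian edges if $f$ does. The comparison map $\kappa_\alpha\colon F\alpha^*\to\alpha^*F$ is a transformation of colimit-preserving functors, so it suffices to check it on the generators $\psi_!y(S)$. Form the pullback $\psi\alpha'\simeq\alpha\psi'$. By base change in $\Pp$ and $\Dd$ and the compatibility of mates with pasting, $\kappa_\alpha$ at $\psi_!y(S)$ is $\psi'_!$ applied to $\kappa_{\alpha'}$ at $y(S)$. The latter is an equivalence by the assumption on $f$.
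\end{proof}

\subsection{Indexed products}
Let $f\colon\F^\op\to\Dd$ be a $T$-functor, and let $S=\coprod_jH/K_j$ with inclusions $i_j\colon K_j\to H$. The $K_j$-fixed points $K_j\in S$ induce a map
\begin{equation}\label{eq:prod}
f(S)\longrightarrow\prod\nolimits_j\,i_{j*}f(*).
\end{equation}
We say that $f$ \emph{preserves indexed products} if all these maps are equivalences.

\begin{lemma}\label{lem:norm}
A cocontinuous $T$-functor $F\colon\Pp\to\Dd$ inverts all local equivalences if and only if $f=Fy$ preserves indexed products.
\end{lemma}
\begin{proof}
By cocontinuity, the first condition says that $F$ inverts (W1) and (W2) for every $H\in T$. Inverting (W1) means that $f$ takes finite disjoint unions to products. Both conditions imply this, so we assume it.

Fix $i\colon K\to H$, and put $S=H/K$ and $X=f(*)\in\Dd(K)$. Then $i^*f(S)\simeq X\oplus f(S^\circ)$. The inclusion of $X$ and the projection to $X$ are adjoint to maps
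\[
i_!X\xrightarrow{\ a\ }f(S)\xrightarrow{\ b\ }i_*X.
\]
The image of (W2) is a triangular map $i_!X\oplus i_!f(S^\circ)\to f(S)\oplus i_!f(S^\circ)$ with diagonal entries $a$ and $\id$, while $b$ is the map \eqref{eq:prod}. So we have to show that $a$ is an equivalence if and only if $b$ is. For this it suffices to prove $ba\simeq\Nm_i$.

The matrix of $ba$ is $\pr_2^*X\to\pr_2^*i^*f(S)\simeq\pr_1^*i^*f(S)\to\pr_1^*X$. On a component $BJ$ of $BK\times_{BH}BK$, the two projections single out $J$-fixed points $s_1,s_2\in S$, and these agree precisely on the diagonal. There the matrix is the inclusion of the summand $f(\{s_2\})$ of $f(S|_J)$, followed by the projection to $f(\{s_1\})$. It is thus the identity on the diagonal and zero elsewhere.
\end{proof}

\begin{lemma}\label{lem:free}
Evaluation at $*\in\F(G_0)$ is an equivalence from the space of $T$-functors $\F^\op\to\Dd$ that preserve indexed products to the core of $\Dd(G_0)$.
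\end{lemma}
\begin{proof}
Let $q\colon\mathcal E\to T$ be the cartesian fibration classified by $H\mapsto\Dd(H)^\op$. A $T$-functor $\F^\op\to\Dd$ is a functor $\sint\F\to\mathcal E$ over $T$ that preserves cartesian edges. The one-point sets span a full subcategory $T\subset\sint\F$. Its comma category over $(H,\coprod_jH/K_j)$ consists of maps $\alpha\colon J\to H$ together with an $\alpha$-fixed point, so it is $\coprod_jT_{/K_j}$. In particular, the discrete set of the $K_j$ is cofinal in it.

Let $d$ be a section of $q$. As $q$ is cartesian, a $q$-colimit over $H$ of the objects $d(K_j)$ is an object of $\Dd(H)^\op$ corepresenting $Z\mapsto\prod_j\Map(d(K_j),i_j^*Z)$. This is the object $\prod_ji_{j*}d(K_j)$ of $\Dd(H)$. So every section has a $q$-left Kan extension to $\sint\F$, and the $q$-left Kan extensions are the functors over $T$ for which the maps \eqref{eq:prod} are equivalences. By \cite[4.3.2.15]{HTT}, restriction identifies these functors with the sections of $q$.

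By base change for the functors $i_{j*}$, the extension of $d$ preserves cartesian edges if and only if $d$ does. Finally, cartesian sections are the same as objects of the fiber over the terminal object $G_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:B}
The first assertion is Corollaries~\ref{cor:presentable} and~\ref{cor:stable}.

Since $L$ is left adjoint to a fully faithful $T$-functor, precomposition with $L$ identifies the $T$-functors $\Uu\to\Dd$ with the $T$-functors $\Pp\to\Dd$ that invert local equivalences. Since $L$ is a cocontinuous localization, a $T$-functor $F'$ on $\Uu$ is cocontinuous if and only if $F'L$ is. Lemmas~\ref{lem:presheaves}, \ref{lem:norm}, and~\ref{lem:free} therefore show that evaluation at $Ly(*)$ is an equivalence from $\Map_T^{\mathrm L}(\Uu,\Dd)$ to the core of $\Dd(G_0)$.

The fiberwise functor categories $\Fun([n],\Dd)$ are again cocomplete and equivariantly stable. Applying the above to them shows that $\FunL(\Uu,\Dd)(G_0)\to\Dd(G_0)$ is an equivalence of $\infty$-categories. As $G_0$ was arbitrary, this proves the theorem.\qed

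\section{The universal property of global spectra}
In this section we construct a global functor $\Spgl\to\Uu$ and show, using geometric fixed points, that it is an equivalence.

\subsection{A reminder on equivariant and \texorpdfstring{$G$}{G}-global spectra}\label{subsec:reminder}
We work with symmetric spectra of simplicial sets with a group action, and with Hausmann's \emph{$H$-stable equivalences} for a complete $H$-set universe \cite[Definition~2.35]{Hau}. Inverting these yields the $\infty$-category $\Sp_H$ of genuine $H$-spectra. We write $X^H=\map(\Sph,X)$ for its fixed points. The following facts are standard; see \cite[\S\S2, 4, 5, 7]{Hau} for the first one and for the comparison with orthogonal spectra, and \cite[Chapter~II]{LMS} or \cite[Chapter~3]{Sch} for the others.

\begin{enumerate}[(E1)]
\item A map $f$ is an $H$-stable equivalence if $f(A)^J$ is a weak homotopy equivalence for all $J\le H$ and all finite $J$-sets $A$. Stable equivalences are preserved by wedges, by smashing with pointed $H$-simplicial sets, by restriction to and induction from subgroups, and by gluing and sequential colimits along levelwise injections.
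\item The functors $(-)^J$ for $J\le H$ preserve colimits and are jointly conservative on $\Sp_H$.
\item (Wirthm\"uller isomorphism.) The composite $(H/K_+\wedge X)^H\to(H/K_+\wedge X)^K\to X^K$ of restriction and projection to the coset $K$ is an equivalence.
\item Let $\Phi^H_\cl X$ be the cofiber of $\colim_{O\in\mathcal O_{<H}}(O_+\wedge X)^H\to X^H$; these are the classical geometric fixed points. For every $H$-space $Y$, the natural map $\Sigma^\infty_+(Y^H)\to(\Sigma^\infty_+Y)^H\to\Phi^H_\cl\Sigma^\infty_+Y$ is an equivalence.
\end{enumerate}

A map $f$ of symmetric $G$-spectra is a \emph{$G$-global weak equivalence} if $\phi^*f$ is an $H$-stable equivalence for every $\phi\colon H\to G$. All restrictions preserve these maps. Inverting them at every $G$ in the global category of symmetric spectra with group action defines $\Spgl$, which we abbreviate to $\Cc$. We use two results of Lenz.

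\begin{enumerate}[(G1)]
\item The $G$-global weak equivalences belong to a stable combinatorial model structure. Its acyclic fibrations are the maps $f$ that induce acyclic Kan fibrations on the fixed points $f(A)^\tau$ of the graph of $\tau$, for all finite sets $A$, all $J\le\Sigma_A$, and all $\tau\colon J\to G$. For every $\psi\colon K\to G$, the adjunction $G_+\wedge_K-\dashv\psi^*$ is a Quillen adjunction \cite[3.1.20, 3.1.41, 3.1.48, 3.1.49]{Len}.
\item The identity induces a functor $u\colon\Cc(H)\to\Sp_H$ with a fully faithful left adjoint that sends $\Sph$ to $\Sph$. For every $\phi\colon H\to G$, the functor $u\phi^*$ preserves colimits \cite[3.3.1--3.3.4]{Len}.
\end{enumerate}

Thus each $\Cc(G)$ is stable and presentable, each $\psi^*$ has a left adjoint $\psi_!$, and $u$ induces an equivalence $\map(\Sph,X)\simeq(uX)^H$. By (E2), the objects $\psi_!\Sph$ jointly detect zero objects, so they generate $\Cc(G)$ under colimits and shifts. We do not assume base change or any norm equivalence in $\Cc$.

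\subsection{From global spectra to Segal objects}

\begin{construction}
Let $\widetilde\Cc\to\Glo^\op$ be the cocartesian unstraightening of $\Cc$. As the trivial group is initial in $\Glo^\op$, maps from $(1,Z)$ to $(H,X)$ in $\widetilde\Cc$ are maps from the inflation of $Z$ to $X$. Hence $Z\mapsto\Map((1,Z),-)$ is left exact on $\Cc(1)^\op$, and it lifts uniquely to an exact functor $\Cc(1)^\op\to\Fun(\widetilde\Cc,\Sp)$ \cite[1.4.2.23]{HA}. Its value at $\Sph$ is a functor $\widetilde\Cc\to\Sp$ sending $(H,X)$ to $\map_{\Cc(H)}(\Sph,X)$.

The construction $(S,X)\mapsto S_+\wedge X$ commutes strictly with restrictions and preserves global weak equivalences by (E1). It thus induces a global functor $\F\times\Cc\to\Cc$. Unstraightening it and composing with the functor above gives $\Bb^\op\times_{\Glo^\op}\widetilde\Cc\to\Sp$.

By the Yoneda lemma, $\Cc(G)$ is the $\infty$-category of functors $(\Glo_{/G})^\op\to\widetilde\Cc$ over $\Glo^\op$ that preserve cocartesian edges, naturally in $G$. Pulling these back along $\Bb^\op\to\Glo^\op$ and composing, we obtain a global functor
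\[
R\colon\Cc\to\Pp,\qquad(RX)(\phi,S)=\map_{\Cc(H)}(\Sph,S_+\wedge\phi^*X).
\]
\end{construction}

\begin{lemma}\label{lem:R}
The functor $R$ takes values in $\Uu$ and preserves colimits at every group. Moreover, $\Phi^HRX\simeq\Phi^H_\cl uX$ naturally in $X\in\Cc(H)$.
\end{lemma}
\begin{proof}
By (G2) we have $(RX)(\phi,S)\simeq(S_+\wedge u\phi^*X)^H$, naturally in $S$ and $X$ and compatibly with restriction to subgroups. This preserves colimits in $X$ by (G2) and (E2). Condition (S1) is clear, and (S2) is (E3). The last claim is Lemma~\ref{lem:cofiber}.
\end{proof}

\subsection{Geometric fixed points of the generators}
We now show that the generators of $\Cc(G)$ obey the second formula in \eqref{eq:phi}. The argument is the familiar description of the fixed points of the orbit space of a free action.

\begin{proposition}\label{prop:orbits}
Let $\phi\colon H\to G$ and $\psi\colon K\to G$, and let $\eta\colon\Sph\to\psi^*\psi_!\Sph$ be the unit in $\Cc(K)$. Then $\Phi^H_\cl u$ sends $c_\phi(\eta)$ to a colimit cocone.
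\end{proposition}
\begin{proof}
We begin with a model for $\eta$. For $J\le\Sigma_A$ and $\tau\colon J\to K$, the functor $X\mapsto X(A)^\tau$ is corepresented by $(\mathbf\Sigma(A,-)\wedge K_+)/J$, where $\mathbf\Sigma(A,B)$ is a wedge of spheres indexed by the injections $A\to B$. Since $J$ acts freely on these injections, $K$ acts freely on each level of this spectrum away from the basepoint. By (G1) and the small object argument, there is thus a cofibrant replacement $X\to\Sph$ with the same freeness property. The strict unit $X\to\psi^*(G_+\wedge_KX)$ represents $\eta$. The localization is a global functor, so $c_\phi(\eta)$ is represented by the strict cocone
\[
\sigma^*X\to\phi^*(G_+\wedge_KX),\qquad x\mapsto[g,x],\qquad(\sigma,g)\in\Lift(\phi,\psi).
\]

Let $E$ be an $(H\times K)$-simplicial set such that $E^\Gamma$ is weakly contractible if $\Gamma\cap K=1$ and is empty otherwise. The subgroups of the first kind are the graphs of homomorphisms $\tau\colon J\to K$ with $J\le H$, and we write $E^\tau$ for their fixed points. Let $H\times K$ act on $G$ by $(h,k)g=\phi(h)g\psi(k)^{-1}$. For a symmetric $K$-spectrum $Z$ define the symmetric $H$-spectrum
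\[
Q(Z)=\big((G\times E)_+\wedge Z\big)/K.
\]
Give $E^\sigma$ the trivial $H$-action, and let a morphism $k$ of $\Lift(\phi,\psi)$ act diagonally on $E^\sigma_+\wedge\sigma^*Z$. The formula $(e,z)\mapsto[g,e,z]$ defines a cocone $E^\sigma_+\wedge\sigma^*Z\to Q(Z)$, natural in $Z$. Collapsing $E$ and using $X\to\Sph$, we obtain a strictly commutative diagram of cocones
\[
\begin{tikzcd}
\sigma^*X\arrow[d]&E^\sigma_+\wedge\sigma^*X\arrow[l]\arrow[r]\arrow[d]&\Sigma^\infty_+E^\sigma\arrow[d]\\
\phi^*(G_+\wedge_KX)&Q(X)\arrow[l]\arrow[r]&\Sigma^\infty_+\big((G\times E)/K\big).
\end{tikzcd}
\]

We claim that all horizontal maps are $H$-stable equivalences. For the top row this holds because $E^\sigma$ is weakly contractible and $X\to\Sph$ is a $K$-global weak equivalence.

For the lower left map, let $J\le H$ and let $A$ be a finite $J$-set. The projection $(G\times E)_+\wedge X(A)\to G_+\wedge X(A)$ is a weak equivalence on the fixed points of every $\Gamma\le J\times K$. Indeed, if $\Gamma\cap K=1$ then $E^\Gamma$ is weakly contractible, and otherwise both fixed point sets are the basepoint, by freeness. The projection therefore realizes to an equivariant homotopy equivalence, and passing to $K$-orbits gives a $J$-homotopy equivalence. Now apply (E1).

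For the lower right map, filter $G\times E$ by its skeleta. This filters $Q(Z)$ by levelwise injections, naturally in $Z$. The subquotients are wedges of suspensions of spectra
\[
\big(((H\times K)/\Gamma)_+\wedge Z\big)/K\cong H_+\wedge_J\tau^*Z,
\]
where $\Gamma$ is the graph of $\tau\colon J\to K$. By (E1), the functor $Q$ thus sends $K$-global weak equivalences to $H$-stable equivalences. This proves the claim.

By (E4), it remains to show that $((G\times E)/K)^H$ is the homotopy colimit of the $E^\sigma$. As $K$ acts freely on $G\times E$, the class of a simplex $(g,e)$ is $H$-fixed if and only if $(g,e)$ is fixed by the graph of a homomorphism $\sigma\colon H\to K$, which is then unique. Hence
\[
\big((G\times E)/K\big)^H=\Big(\coprod\nolimits_{(\sigma,g)}E^\sigma\Big)\Big/K,
\]
with $(\sigma,g)$ running through the objects of $\Lift(\phi,\psi)$. The action on the right is free, so this quotient is the homotopy quotient. That is the homotopy colimit over the action groupoid $\Lift(\phi,\psi)$, as required.
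\end{proof}

\subsection{Proof of Theorems~\ref{thm:C} and~\ref{thm:A}}\label{subsec:C}
Let $e\colon y(*)\to R\Sph$ in $\Pp(K)$ classify the identity of $\Sph$. For $\psi\colon K\to G$ let
\[
\theta_\psi\colon\psi_!y(*)\to R(\psi_!\Sph)
\]
be adjoint to $R\eta\circ e\colon y(*)\to\psi^*R(\psi_!\Sph)$. We claim that $\theta_\psi$ is a local equivalence.

Fix $\phi\colon H\to G$. The maps $\sigma^*e$ and $\phi^*\theta_\psi$ form a map of cocones
\[
c_\phi\big(y(*)\to\psi^*\psi_!y(*)\big)\longrightarrow c_\phi(R\eta)=R\,c_\phi(\eta).
\]
The functor $\Phi^H$ sends the source to a colimit cocone by \eqref{eq:phi}. It does the same to the target by Lemma~\ref{lem:R} and Proposition~\ref{prop:orbits}. Moreover, $\sigma^*e$ again classifies the identity of $\Sph$, and $y(*)(\id_H,-)=h_*$ preserves finite coproducts and vanishes on $\mathcal O_{<H}$. So Lemma~\ref{lem:cofiber} identifies $\Phi^H\sigma^*e$ with the unit map $\Sph\to\Phi^H_\cl\Sph$, which is an equivalence by (E4). Hence $\Phi^\phi\theta_\psi$ is an equivalence, and the claim follows from Proposition~\ref{prop:key}.

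For $X\in\Cc(G)$ consider
\[
\Map(\psi_!\Sph,X)\xrightarrow{\ R\ }\Map(R\psi_!\Sph,RX)\xrightarrow{\ \theta_\psi^*\ }\Map(\psi_!y(*),RX)\simeq\Map(\Sph,\psi^*X).
\]
The composite is the adjunction equivalence. The second map is an equivalence because $RX$ is a Segal object, so the first map is one as well. The objects $\psi_!\Sph$ generate $\Cc(G)$ and $R$ preserves colimits, so $R$ is fully faithful.

The essential image of $R$ is therefore closed under colimits and shifts. It contains the objects $L\psi_!y(*)\simeq R\psi_!\Sph$, which jointly detect zero objects and so generate $\Uu(G)$. Thus $R\colon\Cc\to\Uu$ is an equivalence. The claim for $\psi=\id_1$ gives $R\Sph\simeq\mathbf 1$. This proves Theorem~\ref{thm:C}, and Theorem~\ref{thm:A} follows by combining it with Theorem~\ref{thm:B}.\qed

\end{document}
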